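\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{Manifolds of bounded curvature:\\ sharp Gromov--Hausdorff entropy and collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the metric entropy, in the Gromov--Hausdorff distance, of the class of closed Riemannian $n$-manifolds with bounded sectional curvature and bounded diameter. No lower bound on the volume is assumed. We show that, up to logarithmic factors, the $\eps$-entropy is of order $\eps^{-2n/5}$ when $2\le n\le5$ and of order $\eps^{-(n-1)/2}$ when $n\ge5$. Both are smaller by a power of $\eps$ than the bound $\eps^{-n/2}$ that comes from describing the metric tensor in harmonic coordinates.

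More generally, when $k$ covariant derivatives of the curvature are bounded, the exponent is the larger of $2n/(2k+5)$ and $(n-1)/(k+2)$. The first comes from small round perturbations of the metric, and the second from long thin ones.

The upper bound describes each frequency band of the metric only through its integrals along the geodesics of a coarser approximation. Collapse is handled by showing that logarithmically many transition maps generate all the others to the required accuracy.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
Fix $n\ge2$, an integer $k\ge0$ and $D>0$. Let $\M_k(D)$ be the class of closed connected Riemannian $n$-manifolds with
\[
\operatorname{diam}M\le D,\qquad |\nabla^i\Rm|\le1\quad(0\le i\le k).
\]
Gromov's precompactness theorem \cite{Gromov} says that finitely many Gromov--Hausdorff balls of radius $\eps$ cover this class. We ask how many are needed. The logarithm of this number is, up to a constant, the number of bits required to specify a manifold with all its distances correct to within order $\eps$.

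The classical arguments give some information. Gromov's proof records the distances in an $\eps$-net, which takes about $\eps^{-2n}\log(1/\eps)$ bits. If the volume is bounded below, then Cheeger's estimate of the injectivity radius \cite{Cheeger} and the theory of harmonic coordinates \cite{JK,Anderson} provide a bounded atlas in which the metric has almost $k+2$ bounded derivatives. The theorem of Kolmogorov and Tikhomirov \cite{KT} then gives the exponent $n/(k+2)$. Without a volume bound no such atlas exists. One works instead with local covers and their pseudogroups \cite{BK,Fukaya}.

Quantitative Gromov--Hausdorff approximation by manifolds of bounded geometry is developed in \cite{FIKLN}, and reconstruction from noisy distances in \cite{FILN}. In inverse problems, the smoothing of a forward operator is converted into entropy estimates in \cite{KRS}. Sharp exponents are classical for convex bodies and convex functions \cite{Dudley,Bronshtein}, and \cite{GW} shows that for convex functions two different kinds of perturbation compete to determine the exponent. To our knowledge the exponent for $\M_k(D)$ has not been determined for any $n\ge2$ or $k$, with or without a volume bound.

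We determine it in all cases. Put
\begin{equation}\label{eq:beta}
s=k+2,\qquad \beta=\max\Big\{\frac{n}{s+1/2},\ \frac{n-1}{s}\Big\}.
\end{equation}
Theorems \ref{thm:upper} and \ref{thm:lower} show that, for small $\eps$,
\[
\eps^{-\beta}\ \lesssim\ \log\mathcal N(\eps,\M_k(D))\ \lesssim\ \eps^{-\beta}\big(\log(1/\eps)\big)^{2\beta+1}.
\]
The two terms in \eqref{eq:beta} are equal when $n=2k+5$. The exponents for bounded curvature, $k=0$, are listed below.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $n=2$ & $n=3$ & $n=4$ & $n=5$ & $n\ge6$\\
\hline
coordinate bound (no collapse) & $1$ & $3/2$ & $2$ & $5/2$ & $n/2$\\
\hline
true exponent (collapse allowed) & $4/5$ & $6/5$ & $8/5$ & $2$ & $(n-1)/2$\\
\hline
\end{tabular}
\end{center}

The coordinate bound is too large because distances see the metric only through integrals along curves. A perturbation of width $r$ can have height $r^s$. If it consists of $r^{-n}$ round bumps with random signs, then a geodesic meets $r^{-1}$ of them and its length changes by about $r^{s+1/2}$. If it consists of $r^{-(n-1)}$ long tubes, then a geodesic running inside a tube changes its length by $r^s$. These two examples give the two terms in \eqref{eq:beta}. The main work is to show that nothing else gives more, although the geodesics depend on the metric being described.

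Section \ref{sec:global} states the global bounds. Section \ref{sec:chart} treats a single chart, and Section \ref{sec:collapse} explains how charts are assembled on a collapsed manifold. Section \ref{sec:discussion} discusses what remains open. The proofs are in Appendices \ref{app:global}--\ref{app:collapse}, and the auxiliary results that they use are in Appendix \ref{app:aux}.

\subsection{Notation and conventions}
$B_R$ is the open Euclidean ball of radius $R$ about the origin of $\R^n$, and $I$ is the Euclidean metric. Norms of vectors and of derivatives in coordinates are Euclidean. We write $d_g$ for the distance function of a metric $g$, and $e[v,v]$ for the value of a symmetric tensor $e$ on a vector $v$.

\subsubsection{Conventions on constants}
The letters $c,C$ and the symbols $\lesssim,\gtrsim$ denote positive constants that depend only on $n$, $k$, $D$ and the parameter $\Lambda$ of Section \ref{sec:chart}. We always take $\eps$ small in terms of these, and write $L=\log(1/\eps)$.

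\subsubsection{Conventions on periodic functions}
\emph{Periodic} means invariant under $1000\Z^n$, and $\mathbb T=\R^n/1000\Z^n$. Fix a smooth radial function $\varphi$ that equals $1$ on $B_1$ and vanishes outside $B_2$. Let $S_j$ be the Fourier multiplier with symbol $\varphi(2^{-j}\xi)$. Put $P_0=S_0$ and $P_j=S_j-S_{j-1}$ for $j\ge1$. These operators act on matrices entry by entry. We use Bernstein's inequality in the form
\[
\|\partial^\nu\psi\|_\infty\le R^{|\nu|}\|\psi\|_\infty
\]
for periodic $\psi$ with spectrum in $\{|\xi|\le R\}$.

\subsubsection{Conventions on entropy numbers}
The distortion of a correspondence between two metric spaces is the supremum of $|d(x,y)-d'(x',y')|$ over corresponding pairs. The Gromov--Hausdorff distance $d_{GH}$ is half the infimum of the distortions. $\mathcal N(\eps,\mathcal F)$ is the least number of $d_{GH}$-balls of radius $\eps$ that cover $\mathcal F$. The centres may be any compact metric spaces. Multiplying all distances by a constant affects only the constants in our bounds. In particular the results for $k=0$ apply to the class with $|\sec|\le1$.

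\section{Global entropy bounds}\label{sec:global}

\subsection{Entropy upper bounds}

\begin{theorem}\label{thm:upper}
For every $n\ge2$, $k\ge0$ and $D>0$,
\[
\log\mathcal N(\eps,\M_k(D))\lesssim\eps^{-\beta}L^{2\beta+1}.
\]
\end{theorem}

The same bound holds for the closure of $\M_k(D)$, which contains singular spaces of lower dimension. In the absence of collapse, the proof uses only the Ricci tensor.

\begin{corollary}\label{cor:ricci}
The bound of Theorem \ref{thm:upper} holds for the class of closed connected $n$-manifolds with diameter at most $D$, injectivity radius at least $i_0>0$, and $|\nabla^i\Ric|\le1$ for $0\le i\le k$. The constants then also depend on $i_0$.
\end{corollary}

\subsection{Entropy lower bounds}
We use conformally flat tori. For $u\in C_c^\infty(B_1)$ with $|u|\le1/10$, let $\mathbb T_u$ be $\mathbb T$ with the metric $(1+u)^2I$, and let $d_u$ be its distance. For a unit vector $\theta$ and $x\perp\theta$, define
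\[
Xu(x,\theta)=\int_{\R}u(x+t\theta)\,dt,\qquad
w(u)=\sup_{z\in\R^n,\ |\theta|=1}\Big|\int_{-\infty}^0\nabla u(z+t\theta)\,dt\Big|.
\]
The first lemma expresses distances through the X-ray transform $X$.

\begin{lemma}\label{lem:linear}
If $x\perp\theta$ and $|x|\le1$, then
\[
\big|d_u(x-2\theta,x+2\theta)-4-Xu(x,\theta)\big|\lesssim w(u)^2.
\]
\end{lemma}

The Gromov--Hausdorff distance does not respect coordinates, so we must also rule out accidental near-isometries. Let $A=\{2\le|x|\le3\}$.

\begin{lemma}\label{lem:gauge}
Let $\rho$ be small, and let $\mathcal U$ be a finite family of functions as above such that
\[
\sup_{a,b\in A}|d_u(a,b)-d_{u'}(a,b)|\ge\rho\qquad\text{for all distinct }u,u'\in\mathcal U.
\]
Then $\log\mathcal N(c\rho,\{\mathbb T_u:u\in\mathcal U\})\ge\log\#\mathcal U-C\log(1/\rho)$.
\end{lemma}

\begin{theorem}\label{thm:lower}
For every $n\ge2$, $k\ge0$ and $D>0$,
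\[
\log\mathcal N(\eps,\M_k(D))\gtrsim\eps^{-\beta}.
\]
This already holds for a subclass of conformally flat tori whose volumes are bounded below.
\end{theorem}

Thus allowing collapse does not change the exponent.

\section{Distance functions in a chart}\label{sec:chart}

\subsection{The class of metrics}
Given $\Lambda\ge1$, let $\G=\G(\Lambda)$ be the set of smooth periodic Riemannian metrics $g$ on $\R^n$ with
\begin{equation}\label{eq:class}
\tfrac12I\le g\le2I,\qquad \|P_jg\|_\infty\le\Lambda2^{-js}\quad(j\ge0).
\end{equation}

\begin{theorem}\label{thm:chart}
There is a partition of $\G$ into at most $\exp(C\eps^{-\beta}L)$ cells such that, whenever $g,g'$ lie in one cell and $|x-y|\le10$,
\[
|d_g(x,y)-d_{g'}(x,y)|\lesssim\eps L^2 .
\]
\end{theorem}

\subsection{The partition}
Put
\[
J_0=\Big\lceil\frac{\log_2(1/\eps)}{s+1/2}\Big\rceil,\qquad
J=\Big\lceil\frac{\log_2(1/\eps)}{s}\Big\rceil,\qquad \ell=\frac1L .
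\]
We construct nested partitions $\mathfrak P_{J_0},\dots,\mathfrak P_J$ of $\G$. The first is chosen so that any two metrics in one of its cells satisfy
\begin{equation}\label{eq:coarse}
\|S_{J_0}(g-g')\|_{C^1}\le\eps.
\end{equation}

Let $J_0<j\le J$, and let $\C$ be a cell of $\mathfrak P_{j-1}$. Fix a member $g_\C\in\C$ and put $\bar g_\C=S_{j-1}g_\C$. Since $s\ge2$, \eqref{eq:class} gives
\begin{equation}\label{eq:bar}
\tfrac14I\le\bar g_\C\le4I,\qquad\|\nabla\bar g_\C\|_\infty\lesssim1,\qquad\|\nabla^2\bar g_\C\|_\infty\lesssim L.
\end{equation}
A \emph{test curve} of $\C$ is a geodesic $\sigma:[0,\ell]\to\R^n$ of $\bar g_\C$ with $1/2\le|\sigma'(0)|\le2$. For a periodic function $\psi$ define
\[
\|\psi\|_\C=\sup\Big\{\Big|\int_0^t\psi(\sigma(\tau)+y)\,d\tau\Big|:\ \sigma\text{ a test curve of }\C,\ t\in[0,\ell],\ y\in\R^n\Big\}.
\]
We obtain $\mathfrak P_j$ by splitting each $\C$ so that any two metrics in a new cell satisfy
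\begin{equation}\label{eq:fine}
\|\psi\|_\C\le\eps\quad\text{for every entry $\psi$ of }P_j(g-g').
\end{equation}

\begin{lemma}\label{lem:count}
The partitions can be chosen with $\log\#\mathfrak P_J\lesssim\eps^{-\beta}L$.
\end{lemma}

\subsection{Comparison with the true geodesics}
Condition \eqref{eq:fine} concerns only test curves. The next lemma transfers it to nearby curves without losing a power of $\eps$.

\begin{lemma}\label{lem:nearby}
Let $\sigma$ be a test curve of $\C\in\mathfrak P_{j-1}$, and let $\gamma$ be a $C^1$ curve with
\begin{equation}\label{eq:close}
\gamma(0)=\sigma(0),\qquad\int_0^\ell|\gamma'-\sigma'|\le2^{-j}.
\end{equation}
Let $\psi$ be periodic with spectrum in $\{|\xi|\le2^{j+1}\}$, and let $b\in C^1[0,\ell]$. Then, for $|\alpha|\le1$ and $t\le\ell$,
\[
\Big|\int_0^t(\partial^\alpha\psi)(\gamma)\,b\Big|\lesssim2^{j|\alpha|}\,\|\psi\|_\C\,\Big(\sup|b|+\int_0^\ell|b'|\Big).
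\]
\end{lemma}

The true geodesics are close to test curves in this sense, at every level.

\begin{lemma}\label{lem:shadow}
Let $J_0<j\le J$ and $g\in\C\in\mathfrak P_{j-1}$. Let $\gamma:[0,\ell]\to\R^n$ be a unit speed geodesic of $g$, and let $\sigma$ be the test curve of $\C$ with the same initial position and velocity. Then \eqref{eq:close} holds.
\end{lemma}

The two lemmas work together. Control of the bands below $j$ keeps $\gamma$ near a test curve of level $j$, and this in turn makes the information about band $j$ usable along $\gamma$.

\section{Charts and collapse}\label{sec:collapse}

\subsection{Charts}
Our charts are local isometries, and need not be injective.

\begin{lemma}\label{lem:charts}
There are $\eta,\Lambda>0$, depending only on $n$ and $k$, with the following property. Let $M$ be closed, with $|\nabla^i\Rm|\le\eta$ for $0\le i\le k$, and let $p\in M$. Then there are $g\in\G(\Lambda)$ and a local isometry $\pi:(B_{300},g)\to M$ such that $\pi(0)=p$, the coordinates are harmonic on $B_{300}$, and
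\[
0.99I\le g\le1.01I,\qquad\|g\|_{C^{k+1,1/2}}\le\Lambda.
\]
\end{lemma}

We call $(g,\pi)$ a \emph{chart at $p$}. Given charts $(g_i,\pi_i)$ and $(g_j,\pi_j)$ of the same manifold, a \emph{transition from $i$ to $j$} is a continuous map $\tau:B_{100}\to B_{300}$ with $\pi_j\circ\tau=\pi_i$.

\begin{lemma}\label{lem:transitions}
If $u,v\in B_{30}$ and $\pi_i(u)=\pi_j(v)$, then there is exactly one transition from $i$ to $j$ with $\tau(u)=v$. Every transition is a local isometry, is $1.02$-Lipschitz for the Euclidean distance, has $g_i$-harmonic components, and satisfies $\|\tau\|_{C^{k+3}(B_{50})}\lesssim1$.
\end{lemma}

\subsection{Generating the transitions}
On a collapsed manifold the number of transitions is unbounded. However, a bounded number from each dyadic scale suffices to connect any two points with the same image.

\begin{proposition}\label{prop:generate}
There are sets $\mathcal S_{ij}$ of transitions from $i$ to $j$, and sets $\mathcal S_i^m$ $(m\ge0)$ of transitions from $i$ to $i$, with the following properties.
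\begin{enumerate}
\item Each set has at most $C$ elements, and each element $\sigma$ has $|\sigma(0)|\le10$.
\item Let $u,v\in B_4$ with $\pi_i(u)=\pi_j(v)$, and let $m_0\ge1$. Then there are points $x_0,\dots,x_{m_0}\in B_5$ and maps $\sigma\in\mathcal S_{ij}$, $\sigma_m\in\mathcal S_i^m$ such that
\[
v=\sigma(x_0),\qquad x_m=\sigma_m(x_{m+1})\quad(0\le m<m_0),\qquad|x_{m_0}-u|\le2^{-m_0}.
\]
\end{enumerate}
\end{proposition}

A transition has one more derivative than the metric. So the $O(L)$ generators needed at accuracy $\eps$ cost only $O(L\eps^{-n/(s+1)})$ bits, which is negligible compared with $\eps^{-\beta}$.

\section{Discussion}\label{sec:discussion}

\subsection{On the logarithmic factors}
We have not determined the correct power of the logarithm. The factor $L^2$ in Theorem \ref{thm:chart} comes from summing over $O(L)$ frequency bands and over $O(L)$ short arcs of a geodesic. The arcs are short because, when $k=0$, bounded curvature does not bound the second derivatives of the metric in harmonic coordinates. We do not know whether any logarithm is necessary.

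\subsection{On one-sided curvature bounds}
Theorem \ref{thm:lower} with $k=0$ is also a lower bound for manifolds, or Alexandrov spaces, with curvature bounded only from below. Our upper bound does not extend to them. Curvature may then concentrate near sets of codimension two, and Lemma \ref{lem:charts} fails. We leave open whether the exponent for these classes is still $\max\{2n/5,(n-1)/2\}$.

\appendix

\section{Proofs for Section \ref{sec:global}}\label{app:global}
The upper bounds use the results of Sections \ref{sec:chart} and \ref{sec:collapse}, whose proofs do not depend on this appendix.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
After multiplying all distances by a constant, we may assume that the hypothesis of Lemma \ref{lem:charts} holds. In each $M$ choose a maximal $1$-separated set $p_1,\dots,p_N$ and charts $(g_i,\pi_i)$ at these points. The Bishop--Gromov inequality gives $N\lesssim1$. Lifting geodesics that start at the $p_i$ shows that the sets $\pi_i(B_2)$ cover $M$.

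Put $m_0=\lceil\log_2(1/\eps)\rceil$. By Lemmas \ref{lem:transitions} and \ref{lem:KT}, the transitions of all the manifolds can be sorted into $\exp(C\eps^{-n/(s+1)})$ classes, so that two maps in one class differ by at most $\eps$ on $B_{10}$. Assign to $M$ a \emph{record} consisting of:
\begin{itemize}
\item the number $N$, and for each $i$ the cell of Theorem \ref{thm:chart} that contains $g_i$;
\item for each of the sets $\mathcal S_{ij}$ and $\mathcal S_i^m$ with $m<m_0$, the list of the classes of its elements.
\end{itemize}
The logarithm of the number of records is at most
\[
C\eps^{-\beta}L+CL\eps^{-n/(s+1)}\lesssim\eps^{-\beta}L.
\]

Let $M$ and $M'$ have the same record. We use primes for the objects attached to $M'$. We first claim that
\begin{equation}\label{eq:junction}
u,v\in B_4,\quad\pi_i(u)=\pi_j(v)\quad\Longrightarrow\quad d_{M'}(\pi_i'(u),\pi_j'(v))\lesssim\eps L.
\end{equation}
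Let $\sigma\in\mathcal S_{ij}$. There is a transition $\sigma'$ of $M'$ from $i$ to $j$ with $|\sigma-\sigma'|\le\eps$ on $B_{10}$. For $z\in B_{10}$,
\[
d_{M'}\big(\pi_i'(z),\pi_j'(\sigma(z))\big)=d_{M'}\big(\pi_j'(\sigma'(z)),\pi_j'(\sigma(z))\big)\le2\eps.
\]
The same holds for the elements of $\mathcal S_i^m$ with $m<m_0$. Adding these estimates along the chain in Proposition \ref{prop:generate} proves \eqref{eq:junction}.

Now take $u,v\in B_2$ and a minimizing geodesic of $M$ from $\pi_i(u)$ to $\pi_j(v)$. Cut it into $O(1)$ arcs of length at most $1$. Lift the $q$th arc to a chart $i_q$, starting at a point $u_q\in B_2$. The lift ends at a point $v_q\in B_4$. A minimizing $g'_{i_q}$-geodesic between these two points stays in $B_{300}$. Hence Theorem \ref{thm:chart} gives
\[
d_{M'}\big(\pi'_{i_q}(u_q),\pi'_{i_q}(v_q)\big)\le d_{g'_{i_q}}(u_q,v_q)\le(\text{length of the $q$th arc})+C\eps L^2.
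\]
Apply \eqref{eq:junction} between consecutive arcs and at the two ends. This yields
\[
d_{M'}(\pi_i'(u),\pi_j'(v))\le d_M(\pi_i(u),\pi_j(v))+C\eps L^2.
\]
By symmetry, the correspondence $\{(\pi_i(u),\pi_i'(u)):i\le N,\ u\in B_2\}$ has distortion $O(\eps L^2)$. So the entropy at radius $C\eps L^2$ is $O(\eps^{-\beta}L)$. Replacing $\eps$ by $c\eps/L^2$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ricci}]
After scaling, Lemma \ref{lem:harmonic} applies directly to $M$, and the proof of Lemma \ref{lem:charts} gives injective charts. There is then at most one transition from $i$ to $j$. So Proposition \ref{prop:generate} holds trivially, with $\mathcal S_i^m=\{\mathrm{id}\}$. The preceding proof applies without change.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Put $a=x-2\theta$ and $b=x+2\theta$. The segment from $a$ to $b$ has length $4+Xu(x,\theta)\le5$. This gives the upper bound on $d_u(a,b)$. It also shows that a minimizing path stays in $B_{10}$, so we may work in $\R^n$. The function
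\[
f(z)=z\cdot\theta+\int_{-\infty}^0u(z+t\theta)\,dt
\]
has $\partial_\theta f=1+u$, and the part of $\nabla f$ orthogonal to $\theta$ has norm at most $w(u)$. Thus $|\nabla f|\le(1+u)(1+2w(u)^2)$. Since $f(b)-f(a)=4+Xu(x,\theta)$, every path from $a$ to $b$ has length at least $(4+Xu(x,\theta))/(1+2w(u)^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauge}]
Put $\eps=c\rho$, and consider the tori $\mathbb T_u$ that lie in one ball of radius $\eps$. It suffices to show that there are at most $\eps^{-C}$ of them. Fix one and call it $Y$. For each of these tori, a correspondence of distortion at most $5\eps$ gives maps $F_u:\mathbb T_u\to Y$ and $G_u:Y\to\mathbb T_u$. Both have distortion at most $5\eps$, and $d_u(G_uF_u(x),x)\le5\eps$ for all $x$.

Let $h=1/(100n)$ and $Q=h\Z^n\cap\{3/2\le|x|\le7/2\}$. Fix an $\eps$-net of $Y$ with $O(\eps^{-n})$ points. For each $u$, list the net points nearest to $F_u(q)$, $q\in Q$. There are at most $\eps^{-C}$ possible lists.

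Suppose that $u$ and $u'$ have the same list. Then $F=G_{u'}F_u$ has distortion at most $10\eps$, and $d_{u'}(F(q),q)\le12\eps$ for $q\in Q$. Given $a\in A$, choose points $q_0$ and $q_i=q_0+he_i$ $(1\le i\le n)$ of $Q$ within $1/50$ of $a$. Then
\[
d_{u'}(F(a),q_i)=d_u(a,q_i)+O(\eps)\qquad(0\le i\le n).
\]
Both metrics are Euclidean within distance $1/2$ of $a$, so all these distances are Euclidean. Squaring, and subtracting the equation for $q_0$ from the others, gives $|F(a)-a|\lesssim\eps$. Therefore $|d_u(a,b)-d_{u'}(a,b)|\lesssim\eps$ for all $a,b\in A$. If $c$ is small, this forces $u=u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We use functions with $\|u\|_{C^s}\lesssim\kappa$, where $\kappa$ is a small constant. Then $|\nabla^i\Rm|\lesssim\kappa$ on $\mathbb T_u$ for $i\le k$. Multiply all distances by $\min\{1,D/(1000\sqrt n)\}$. If $\kappa$ is small enough, the resulting tori lie in $\M_k(D)$, and their volumes are bounded below. So it suffices to construct two families to which Lemma \ref{lem:gauge} applies. Below, $r$ is small, and $\chi$ is a fixed smooth function supported in the open unit ball of the relevant dimension, with $\chi(0)=1$.

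\smallskip\noindent\textbf{[Tubes.]}
Write $x=(x_1,x')$, and fix $\chi_1\in C_c^\infty(-1/2,1/2)$ with integral $1$. Let $Z=\{z\in2r\Z^{n-1}:|z|\le1/4\}$. For $\omega\in\{-1,1\}^Z$ put
\[
u_\omega(x)=\kappa r^s\chi_1(x_1)\sum_{z\in Z}\omega_z\,\chi\Big(\frac{x'-z}r\Big).
\]
Then $w(u_\omega)^2\lesssim\kappa^2r^{2s-2}\le\kappa^2r^s$. If $\omega_z\ne\omega'_z$, then the two X-ray transforms differ by $2\kappa r^s$ on the line $x'=z$. By Lemma \ref{lem:linear}, for small $\kappa$ the family satisfies the hypothesis of Lemma \ref{lem:gauge} with $\rho=\kappa r^s$. Since $\#Z\gtrsim r^{-(n-1)}$, the entropy is at least $c\eps^{-(n-1)/s}$.

\smallskip\noindent\textbf{[Round bumps.]}
Now let $Z=\{z\in2r\Z^n:|z|\le1/2\}$, let $N=\#Z\gtrsim r^{-n}$, and put
\[
u_\omega(x)=\kappa r^s\sum_{z\in Z}\omega_z\,\chi\Big(\frac{x-z}r\Big).
\]
Choose $\omega$ uniformly at random. Each component of the integral in the definition of $w(u_\omega)$ is a sum of $O(1/r)$ independent symmetric terms, each of size $O(r^s)$. It is enough to consider starting points in the closed unit ball, and the integral is $O(1)$-Lipschitz in the starting point and the direction. Hoeffding's inequality and a union bound over a net of mesh $r^s$ show that at least half of all $\omega$ satisfy
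\begin{equation}\label{eq:w}
w(u_\omega)^2\lesssim r^{2s-1}\log(1/r)=o(r^{s+1/2}).
\end{equation}
A Hamming ball of radius $N/4$ contains at most $2^Ne^{-N/8}$ points. So a greedy choice gives at least $e^{N/8}/2$ vectors that satisfy \eqref{eq:w} and have pairwise Hamming distance at least $N/4$.

Let $f=u_\omega-u_{\omega'}$ for two of these vectors. The bumps have disjoint supports, so $\|f\|_2^2\gtrsim r^{2s}$ and $\|\nabla f\|_2\lesssim r^{-1}\|f\|_2$. Hence at least half of $\int|\hat f|^2$ comes from $|\xi|\le C/r$. By the projection-slice theorem \cite{Natterer},
\[
\int_{S^{n-1}}\int_{\theta^\perp}|Xf(x,\theta)|^2\,dx\,d\theta=c_n\int\frac{|\hat f(\xi)|^2}{|\xi|}\,d\xi\gtrsim r^{2s+1}.
\]
Since $Xf$ vanishes for $|x|>1$, it follows that $\sup|Xf|\gtrsim r^{s+1/2}$. By \eqref{eq:w} and Lemma \ref{lem:linear}, Lemma \ref{lem:gauge} applies with $\rho=cr^{s+1/2}$. Thus the entropy is at least $c\eps^{-n/(s+1/2)}$.
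\end{proof}

\section{Proofs for Section \ref{sec:chart}}

\begin{proof}[Proof of Lemma \ref{lem:count}]
The matrix $S_{J_0}g$ is determined by $O(2^{nJ_0})$ bounded Fourier coefficients. Rounding them to a fixed high power of $\eps$ gives \eqref{eq:coarse}, with
\[
\log\#\mathfrak P_{J_0}\lesssim2^{nJ_0}L\lesssim\eps^{-n/(s+1/2)}L.
\]

Fix $\C\in\mathfrak P_{j-1}$ and one entry of the matrix. As $g$ ranges over $\C$, the corresponding entry $\psi$ of $P_jg$ satisfies $\|\psi\|_{L^2(\mathbb T)}\lesssim2^{-js}$ and $\|\psi\|_{C^1}\lesssim1$. By \eqref{eq:bar} and $L\ell=1$, test curves depend on their initial data with Lipschitz constant $O(1)$. So the functional
\begin{equation}\label{eq:functional}
\psi\longmapsto\int_0^t\psi(\sigma(\tau)+y)\,d\tau
\end{equation}
is $O(1)$-Lipschitz in $(\sigma(0),\sigma'(0),t,y)$ on these $\psi$. By periodicity, the parameters range over a bounded set. Hence there are $\eps^{-O(1)}$ such functionals that approximate all the others to within $\eps/4$.

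Let $K_j$ be the convolution kernel of $S_{j+1}$ on $\mathbb T$. Since $S_{j+1}\psi=\psi$, the functional \eqref{eq:functional} is the inner product with
\[
a(z)=\int_0^tK_j(\sigma(\tau)+y-z)\,d\tau.
\]
We have $|K_j*K_j(x)|\lesssim2^{jn}(1+2^j|x|)^{-2}$ for $|x|\le1$. Also $|\sigma''|\lesssim1$, so $|\sigma(\tau)-\sigma(\tau')|\ge|\tau-\tau'|/4$. Therefore
\[
\|a\|_{L^2(\mathbb T)}^2=\int_0^t\!\!\int_0^t(K_j*K_j)(\sigma(\tau)-\sigma(\tau'))\,d\tau\,d\tau'\lesssim2^{j(n-1)}\ell.
\]
Apply Lemma \ref{lem:hilbert} with accuracy $\eps/2$ to each entry. This splits $\C$ into cells that satisfy \eqref{eq:fine}, and the logarithm of their number is at most
\[
C\,\frac{2^{-2js}\,2^{j(n-1)}\ell}{\eps^2}\,L=C\,\eps^{-2}\,2^{j(n-1-2s)}.
\]

It remains to sum over $J_0<j\le J$. If $n<2s+1$, the sum is $O(\eps^{-2}2^{J_0(n-1-2s)})=O(\eps^{-n/(s+1/2)})$. If $n>2s+1$, it is $O(\eps^{-2}2^{J(n-1-2s)})=O(\eps^{-(n-1)/s})$. If $n=2s+1$, then $\beta=2$ and the sum is $O(\eps^{-2}L)$.
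\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nearby}]
Let $F(t,y)=\int_0^t\psi(\sigma(\tau)+y)\,d\tau$. As a function of $y$ it has spectrum in $\{|\xi|\le2^{j+1}\}$, and it is bounded by $\|\psi\|_\C$. So Bernstein's inequality gives
\[
|\partial_y^\nu F(t,0)|\le2^{(j+1)|\nu|}\|\psi\|_\C
\]
for every multi-index $\nu$. Put $\delta=\gamma-\sigma$. Since $\psi$ is a trigonometric polynomial,
\[
(\partial^\alpha\psi)(\gamma)=\sum_\nu(\partial^{\alpha+\nu}\psi)(\sigma)\,\frac{\delta^\nu}{\nu!},
\]
with uniform convergence.

Write $V(b)=\sup|b|+\int_0^\ell|b'|$. By \eqref{eq:close},
\[
V(\delta^\nu b)\le(|\nu|+1)\,2^{-j|\nu|}\,V(b).
\]
The function $(\partial^{\alpha+\nu}\psi)(\sigma(t))$ is the $t$-derivative of $\partial_y^{\alpha+\nu}F(t,0)$, which vanishes at $t=0$. Integrating each term by parts bounds the integral in the lemma by
\[
2^{(j+1)|\alpha|}\,\|\psi\|_\C\,V(b)\sum_\nu\frac{(|\nu|+1)\,2^{|\nu|}}{\nu!}.
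\]
The series converges to a constant that depends only on $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shadow}]
We use induction on $j$. Assume the conclusion at the levels $i$ with $J_0<i<j$. Put $\bar g=\bar g_\C$ and
\begin{equation}\label{eq:e}
e=g-\bar g=S_{J_0}(g-g_\C)+\sum_{J_0<i<j}P_i(g-g_\C)+\sum_{i\ge j}P_ig.
\end{equation}
Since $s\ge2$, we have $s/(s+1/2)\ge1/s$. Hence
\begin{equation}\label{eq:esmall}
\|e\|_\infty\lesssim\eps+2^{-J_0s}\lesssim\eps^{1/s}\lesssim2^{-j}.
\end{equation}

We next bound the integral of $\nabla e$ along $\gamma$. By \eqref{eq:class}, $\|\nabla g\|_\infty\lesssim1$. So $|\gamma''|\lesssim1$, and any product $b$ of two components of $\gamma'$ has $V(b)\lesssim1$. The metrics $g$ and $g_\C$ lie in the same cell at every level below $j$. Apply \eqref{eq:coarse} to the first term of \eqref{eq:e}. Apply \eqref{eq:fine}, the induction hypothesis and Lemma \ref{lem:nearby} to the middle terms, and \eqref{eq:class} to the last ones. For $t\le\ell$ this gives
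\begin{equation}\label{eq:force}
\Big|\int_0^t\nabla e(\gamma)[\gamma',\gamma']\Big|\lesssim\eps+\sum_{i<j}\eps2^i+\sum_{i\ge j}2^{-i(s-1)}\lesssim2^{-j}.
\end{equation}
The last step uses $\eps2^{2j}\le\eps2^{sJ}\lesssim1$. The constant in \eqref{eq:force} does not depend on $j$, because the induction hypothesis is used only in the form \eqref{eq:close}.

Introduce the momenta $p=g(\gamma)\gamma'$ and $q=\bar g(\sigma)\sigma'$, both of which are bounded. The pair $(\sigma,q)$ is an integral curve of the vector field
\[
W(x,p)=\Big(\bar g^{-1}p,\ \tfrac12\nabla\bar g\,[\bar g^{-1}p,\bar g^{-1}p]\Big),
\]
where $\bar g$ is evaluated at $x$. By \eqref{eq:bar}, $W$ is $O(L)$-Lipschitz for bounded $p$. The geodesic equation of $g$ reads $p'=\frac12\nabla g(\gamma)[\gamma',\gamma']$. Thus
\[
(\gamma,p)'=W(\gamma,p)+\big(0,\tfrac12\nabla e(\gamma)[\gamma',\gamma']\big)+O(\|e\|_\infty).
\]
Put $z=(\gamma-\sigma,p-q)$. Then $|z(0)|\lesssim\|e\|_\infty$, and \eqref{eq:esmall} and \eqref{eq:force} give
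\[
|z(t)|\le C2^{-j}+CL\int_0^t|z|.
\]
Since $L\ell=1$, Gronwall's inequality yields $|z|\lesssim2^{-j}$ on $[0,\ell]$. Together with \eqref{eq:esmall}, this gives $|\gamma'-\sigma'|\lesssim2^{-j}$. Hence $\int_0^\ell|\gamma'-\sigma'|\le C\ell2^{-j}\le2^{-j}$ for small $\eps$, which closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chart}]
We take the partition $\mathfrak P_J$, whose size is bounded in Lemma \ref{lem:count}. Let $g,g'$ lie in one cell, and let $\gamma$ be a unit speed geodesic of $g$ on $[0,\ell]$. Write
\[
g'-g=S_{J_0}(g'-g)+\sum_{J_0<j\le J}P_j(g'-g)+\sum_{j>J}P_j(g'-g).
\]
The first and last parts are uniformly $O(\eps)$. By \eqref{eq:fine} and Lemmas \ref{lem:nearby} and \ref{lem:shadow}, each middle term contributes $O(\eps)$ to $\int_0^t(g'-g)(\gamma)[\gamma',\gamma']$. Since $\sqrt{1+x}\le1+x/2$, the $g'$-length of $\gamma|_{[0,t]}$ is at most $t+C\eps L$.

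If $|x-y|\le10$, a minimizing $g$-geodesic from $x$ to $y$ consists of $O(L)$ such arcs. So $d_{g'}(x,y)\le d_g(x,y)+C\eps L^2$. Exchanging $g$ and $g'$ completes the proof.
\end{proof}

\section{Proofs for Section \ref{sec:collapse}}\label{app:collapse}

\begin{proof}[Proof of Lemma \ref{lem:charts}]
If $\eta$ is small, Lemma \ref{lem:pullback} allows us to apply Lemma \ref{lem:harmonic} at the origin of $T_pM$, with the metric pulled back by $\exp_p$. Composing with $\exp_p$ gives a local isometry $\pi:(B_{400},\tilde g)\to M$ in harmonic coordinates. The metric $\tilde g$ is bounded in $W^{k+2,2n}$, and hence in $C^{k+1,1/2}$.

Let $0\le\zeta\le1$ be a cutoff that equals $1$ on $B_{300}$ and is supported in $B_{350}$. Let $g$ be the periodic extension of $I+\zeta(\tilde g-I)$. Only the bound on $P_jg$ for $j\ge1$ remains to be proved.

In harmonic coordinates,
\[
\tilde g^{ab}\partial_a\partial_b\tilde g_{lm}=-2\Ric_{lm}+Q_{lm}(\tilde g,\partial\tilde g),
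\]
with $Q$ quadratic in $\partial\tilde g$. Let $v$ be a derivative of order $k$ of an entry of $g-I$. Extend $\tilde g^{ab}$ from $B_{350}$ to periodic, uniformly elliptic, Lipschitz coefficients $a^{ab}$. Differentiating the equation $k$ times gives $a^{ab}\partial_a\partial_bv=F$ with $\|F\|_\infty\lesssim1$. Indeed, $F$ involves only $\nabla^i\Ric$ for $i\le k$ and derivatives of $\tilde g$ of order at most $k+1$.

Fix $x$ and put $r=2^{-j}$. Dividing the symbol of $P_j$ by the symbol of $a^{ab}(x)\partial_a\partial_b$ gives
\[
P_jv(x)=r^2\int_{\R^n}r^{-n}K\Big(\frac{x-y}r\Big)\Big(F(y)+\big(a^{ab}(x)-a^{ab}(y)\big)\partial_a\partial_bv(y)\Big)\,dy,
\]
where $K$ is a Schwartz function with bounds independent of $x$ and $j$. By H\"older's inequality,
\[
|P_jv(x)|\lesssim r^2\big(\|F\|_\infty+r^{1/2}\|\nabla^2v\|_{L^{2n}(\mathbb T)}\big)\lesssim r^2.
\]
This holds for every derivative of order $k$, and $P_jg$ has spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Therefore $\|P_jg\|_\infty\lesssim r^{k+2}$.
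\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transitions}]
For $x\in B_{100}$, lift the path $t\mapsto\pi_i(u+t(x-u))$, $0\le t\le1$, through $\pi_j$, starting at $v$. A partial lift has Euclidean length at most $1.02\cdot130$, so it stays in $B_{170}$. Hence the whole path lifts. Let $\tau(x)$ be the endpoint of the lift.

All the paths in this continuous family lift through the local diffeomorphism $\pi_j$, so $\tau$ is continuous. Two continuous lifts on a connected set that agree at one point agree everywhere. This gives uniqueness.

Locally a transition equals $\pi_j^{-1}\pi_i$, so it is a local isometry. The Lipschitz bound follows, because $B_{100}$ is convex and $\sqrt{1.01/0.99}<1.02$. The components of $\tau$ are pullbacks of harmonic coordinates, so $g_i^{ab}\partial_a\partial_b\tau=0$. The coefficients are bounded in $C^{k+1,1/2}$, and the interior Schauder estimates give the bound in $C^{k+3}$.
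\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generate}]
Write $\|\cdot\|$ for the supremum norm on $B_{10}$. Let $\mathcal T_{ij}$ be the set of transitions from $i$ to $j$ with $|\tau(0)|\le10$, and put
\[
\mathcal T_i^m=\{\tau\in\mathcal T_{ii}:\|\tau-\mathrm{id}\|\le2^{-m}\}.
\]

\smallskip\noindent\textbf{[Step 1: small nets.]}
Let $\mathrm j\tau=(\tau(0),d\tau(0))\in\R^{n+n^2}$. We claim that
\begin{equation}\label{eq:jet}
\|\tau-\tau'\|\lesssim|\mathrm j\tau-\mathrm j\tau'|\qquad(\tau,\tau'\in\mathcal T_{ij}).
\end{equation}
Any $x\in B_{10}$ is the endpoint of a $g_i$-geodesic $[0,1]\to B_{11}$ that starts at $0$ with velocity $w$, where $|w|\le11$. So $\tau(x)=\exp_{\tau(0)}(d\tau(0)w)$, and similarly for $\tau'$.

Interpolate linearly, in coordinates, between these two initial conditions. The resulting $g_j$-geodesics stay in $B_{30}$, where the curvature and the Christoffel symbols are bounded. The variation field is a Jacobi field whose initial value and initial covariant derivative are $O(|\mathrm j\tau-\mathrm j\tau'|)$. The Jacobi equation gives \eqref{eq:jet}.

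The jets of the elements of $\mathcal T_{ij}$ lie in a bounded set. If $\tau\in\mathcal T_i^m$, then $\tau-\mathrm{id}$ is harmonic, and the interior gradient estimate gives $|\mathrm j\tau-\mathrm j(\mathrm{id})|\lesssim2^{-m}$. So by \eqref{eq:jet} there are a $\frac14$-net $\mathcal S_{ij}\subset\mathcal T_{ij}$ and a $2^{-m-2}$-net $\mathcal S_i^m\subset\mathcal T_i^m$ for the norm $\|\cdot\|$, each of bounded size.

\smallskip\noindent\textbf{[Step 2: division.]}
Let $\sigma,\tau\in\mathcal T_{ij}$ with $\|\sigma-\tau\|\le1$. We claim that there is $\hat\tau\in\mathcal T_{ii}$ with
\begin{equation}\label{eq:divide}
\tau=\sigma\circ\hat\tau\ \text{ on }B_{10},\qquad\|\hat\tau-\mathrm{id}\|\le1.02\,\|\sigma-\tau\|.
\end{equation}
Let $\sigma^-$ be the transition from $j$ to $i$ that sends $\sigma(0)$ to $0$. Both $\sigma$ and $\sigma^-$ map $B_{30}$ into $B_{50}$. By uniqueness of lifts, $\sigma^-\sigma$ and $\sigma\sigma^-$ are the identity on $B_{30}$.

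Let $\hat\tau$ be the transition from $i$ to $i$ with $\hat\tau(0)=\sigma^-(\tau(0))$. This point has norm at most $1.02$, so Lemma \ref{lem:transitions} applies. Since $\tau(B_{10})\subset B_{30}$, uniqueness gives $\hat\tau=\sigma^-\tau$ on $B_{10}$, and hence $\sigma\hat\tau=\tau$ there. Finally, for $x\in B_{10}$,
\[
|\hat\tau(x)-x|=|\sigma^-(\tau(x))-\sigma^-(\sigma(x))|\le1.02\,|\tau(x)-\sigma(x)|.
\]

\smallskip\noindent\textbf{[Step 3: iteration.]}
Given $u,v\in B_4$ with $\pi_i(u)=\pi_j(v)$, let $\tau$ be the transition with $\tau(u)=v$. Then $\tau\in\mathcal T_{ij}$. By \eqref{eq:divide}, $\tau=\sigma\tau_0$ on $B_{10}$, with $\sigma\in\mathcal S_{ij}$ and $\tau_0\in\mathcal T_i^0$.

If $\tau_m\in\mathcal T_i^m$, then \eqref{eq:divide} gives $\tau_m=\sigma_m\tau_{m+1}$ on $B_{10}$ with $\sigma_m\in\mathcal S_i^m$. Moreover $\tau_{m+1}\in\mathcal T_i^{m+1}$, because $1.02\cdot2^{-m-2}\le2^{-m-1}$. The points $x_m=\tau_m(u)$ have all the required properties.
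\end{proof}

\section{Auxiliary results}\label{app:aux}

\subsection{Auxiliary results on covering numbers}
The first lemma is a form of the Maurey--Carl covering bound \cite{Carl}. We include its proof by the perceptron argument, following \cite{Zhang}.

\begin{lemma}\label{lem:hilbert}
Let $\Psi$ be a subset of the ball of radius $R$ about the origin in a real Hilbert space, and let $a_1,\dots,a_m$ have norm at most $b$. Then $\Psi$ can be partitioned into at most $(2m+1)^{4R^2b^2/\eps^2}$ classes such that $|\langle\psi-\psi',a_l\rangle|\le\eps$ for all $l$ whenever $\psi,\psi'$ lie in one class.
\end{lemma}

\begin{proof}
Given $\psi$, start from $x=0$. While some $l$ has $|\langle\psi-x,a_l\rangle|>\eps/2$, add $\pm\eps a_l/(2b^2)$ to $x$, with the sign of this inner product. Each step lowers $\|\psi-x\|^2$ by at least $\eps^2/(4b^2)$. So there are at most $4R^2b^2/\eps^2$ steps. Classify $\psi$ by its sequence of steps. Members of one class end at the same $x$.
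\end{proof}

\begin{lemma}[\cite{KT}]\label{lem:KT}
For an integer $m\ge1$, a bounded subset of $C^m(B_{50};\R^n)$ can be partitioned into $\exp(O(\eps^{-n/m}))$ classes of diameter at most $\eps$ in the supremum norm.
\end{lemma}

\subsection{Auxiliary results from Riemannian geometry}

\begin{lemma}[\cite{JK,Anderson}; see {\cite[Chapter 11]{Petersen}}]\label{lem:harmonic}
Given $n$ and $k$, there are $\eta_0,\rho_0,C>0$ with the following property. Let $p$ be a point of a Riemannian $n$-manifold $(N,h)$, not necessarily complete. Suppose that the injectivity radius is at least $\rho_0$ at every point of $B(p,\rho_0)$, and that $|\nabla^i\Ric|\le\eta_0$ on $B(p,2\rho_0)$ for $0\le i\le k$. Then there is an embedding $\pi:B_{400}\to N$ with $\pi(0)=p$ that defines harmonic coordinates and satisfies
\[
0.99I\le\pi^*h\le1.01I,\qquad\|\pi^*h\|_{W^{k+2,2n}(B_{400})}\le C.
\]
\end{lemma}

\begin{lemma}[\cite{BK,CGT}]\label{lem:pullback}
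There is $c=c(n)>0$ with the following property. If $M$ is complete and $|\sec|\le\kappa$, then $\exp_p$ is a local diffeomorphism on the ball of radius $3/\sqrt\kappa$ in $T_pM$. The pulled-back metric has injectivity radius at least $c/\sqrt\kappa$ at every point within distance $c/\sqrt\kappa$ of the origin.
\end{lemma}

\end{document}
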